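\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ma}{\mathcal{M}_{\mathrm{aper}}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\id}{id}
\newcommand{\cOrb}{\overline{\Orb}}

\begin{document}
\title[Primitive ideals and factor representations]
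{Primitive ideals of topological graph algebras,
and factor representations with non-primitive kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all primitive ideals of the $C^*$-algebra of an arbitrary
topological graph, using ergodic measures on its infinite path space.
For these algebras, the kernel of every factor representation is primitive.
We answer a question of Katsura by constructing a prime homeomorphism
$C^*$-algebra which has a faithful cyclic representation and is not primitive.
Finally, we show that for general $C^*$-algebras even a faithful factor
representation does not imply primitivity: every factor with separable predual
which is not of type~I has a weakly dense $C^*$-subalgebra which is not primitive.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The $C^*$-algebras $\cO(E)$ of topological graphs $E$, introduced by Katsura
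\cite{Ka1}, include graph algebras and crossed products by homeomorphisms.
Their prime ideals were listed in \cite{Ka3}.
Prime ideals of separable $C^*$-algebras are primitive by a theorem of Dixmier
\cite{Di1}, but Weaver \cite{We} showed that this fails without separability.
Katsura's list has three families, two of which consist of primitive ideals.
The ideals $P_{X^0}$ in the remaining family are indexed by certain closed sets
$X^0$ of vertices, and \cite[Theorem~12.1]{Ka3} says that $P_{X^0}$ is primitive
when $X^0$ is the closure of an orbit.
Examples in \cite[Section~13]{Ka3} show that for other sets $X^0$ the ideal may
or may not be primitive. Two questions were left open there.
Which of the ideals $P_{X^0}$ are primitive \cite[Remark~12.2]{Ka3}?
Must a prime $C^*$-algebra with a faithful cyclic representation be primitive
\cite[Problem~13.6]{Ka3}? This paper answers both.

Section~\ref{SecPre} collects the results that we quote.
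In Section~\ref{SecErg}, we attach an orbit closure to each ergodic Radon measure
on the infinite path space.
In Section~\ref{SecFac}, we obtain such measures from factor representations, and
in Section~\ref{SecIrr} we obtain irreducible representations from such measures.
These constructions give the complete list of primitive ideals in
Section~\ref{SecPrim}: the ideal $P_{X^0}$ is primitive exactly when $X^0$ is the
orbit closure of a singular vertex or of an ergodic measure
(Theorem~\ref{ThmList}). No countability assumption is made.
The same theorem shows that kernels of factor representations of $\cO(E)$ are
primitive.
In Section~\ref{SecCyc}, we answer the second question in the negative by a
homeomorphism $C^*$-algebra which has a faithful tracial state
(Theorem~\ref{ThmCyc}).
One may then ask whether the answer changes when ``cyclic'' is replaced by
``factor'', as it does for topological graphs.
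In Section~\ref{SecDense}, which can be read independently, we show that it does
not. Every factor with separable predual contains a weakly dense $C^*$-algebra
having only one faithful factor representation up to quasi-equivalence
(Theorem~\ref{ThmDense}). In particular, the hyperfinite $\mathrm{II}_1$ factor
contains a weakly dense nuclear $C^*$-algebra which is not primitive
(Corollary~\ref{CorDense}). These constructions use no axiom beyond ZFC.

Primitive ideal spaces have been described in many separable settings; see
\cite{HS,SW,BCS,CN}. Without separability, Katsura \cite{Ka5} parametrized all
ideals of the $C^*$-algebra of a singly generated dynamical system, a class
containing every $\cO(E)$, but did not determine the primitive ones.
The closest result to Theorem~\ref{ThmList} is due to Abrams and Tomforde
\cite[Theorem~3.8]{AT}, who characterized primitivity for discrete graphs of any
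cardinality. Their work shows that the second question has a positive answer for
discrete graphs.
The prime non-primitive algebras in \cite{We,Ka3,Ka4,AT} have no faithful cyclic
representation, and we know of no earlier example of a factor representation
with non-primitive kernel.
For homeomorphisms, the passage from an ergodic measure to an irreducible
representation is classical, and it is used in \cite[Example~13.2]{Ka3}.

\section{Preliminaries}\label{SecPre}

We follow the notation of \cite{Ka1,Ka3}. Representations are non-zero and
non-degenerate, and $\N=\{0,1,2,\ldots\}$.
Let $E=(E^0,E^1,d,r)$ be a topological graph with $E^0\neq\emptyset$.
Thus $E^0,E^1$ are locally compact Hausdorff spaces, $d\colon E^1\to E^0$ is a
local homeomorphism, and $r\colon E^1\to E^0$ is continuous.
For $n\geq1$, the space $E^n$ consists of the paths $e=(e_1,\ldots,e_n)$ with
$d(e_k)=r(e_{k+1})$, and $r(e)=r(e_1)$, $d(e)=d(e_n)$.
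On $E^0$ both maps are the identity.
For $v\in E^0$ and $V\subset E^0$, put
\begin{align*}
\Orb^+(v)&=\{r(e)\mid e\in E^n,\ n\in\N,\ d(e)=v\},\\
H(V)&=\{v\in E^0\mid \Orb^+(v)\cap V\neq\emptyset\}.
\end{align*}
The set $H(V)$ is open when $V$ is.
A vertex is \emph{regular} if it has a neighborhood $V$ such that $r^{-1}(V)$ is
compact and is mapped onto $V$ by $r$, and is \emph{singular} otherwise.
These vertices form the sets $E^0_{\rg}$ and $E^0_{\sg}$.

The Hilbert $C_0(E^0)$-module $C_d(E^n)$ is the completion of $C_c(E^n)$ for the
inner product $\ip{\xi}{\eta}(v)=\sum_{d(e)=v}\overline{\xi(e)}\eta(e)$.
It is the $n$-th tensor power of $C_d(E^1)$.
A function $F\in C_b(E^n)$ acts on it by the multiplication operator $\pi(F)$.
We call an open set $U\subset E^1$ a \emph{section} if $d$ is injective on $U$.
For a section $U$ and $\xi,\eta\in C_c(U)$ we have
$\pi(\xi\bar\eta)=\theta_{\xi,\eta}$, and these products $\xi\bar\eta$ span a
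dense subspace of $C_0(E^1)$.

A \emph{Cuntz-Krieger $E$-pair} consists of a $*$-homomorphism $T^0$ on
$C_0(E^0)$ and a linear map $T^1$ on $C_d(E^1)$ such that
\[
T^1(\xi)^*T^1(\eta)=T^0(\ip{\xi}{\eta}),\qquad
T^0(f)T^1(\xi)=T^1((f\circ r)\xi),
\]
and $T^0(f)=\varPhi(\pi(f\circ r))$ for $f\in C_0(E^0_{\rg})$.
Here $\varPhi(\theta_{\xi,\eta})=T^1(\xi)T^1(\eta)^*$, and
$f\circ r\in C_0(E^1)$ for such $f$.
The algebra $\cO(E)$ is generated by the universal pair $(t^0,t^1)$.
With $t^n(\xi_1\otimes\cdots\otimes\xi_n)=t^1(\xi_1)\cdots t^1(\xi_n)$, the
elements $t^n(\xi)t^m(\eta)^*$ span a dense subspace of $\cO(E)$.
Given a representation $\psi$, we write $T^n=\psi\circ t^n$.

The graph $E$ is \emph{topologically free} if no non-empty open set consists of
base points of loops without entrances. It is \emph{topologically transitive} if
$H(V_1)$ meets $H(V_2)$ whenever $V_1,V_2$ are non-empty and open.

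\begin{proposition}[{\cite[Propositions 2.5, 6.7, 13.1, Theorem 10.3]{Ka3}}]
\label{Known1}\
\begin{enumerate}
\item For any representation of $\cO(E)$, we have $\ker T^0=C_0(W)$ for an open
set $W$ with $H(W)=W$.
\item If $E$ is topologically free, a representation of $\cO(E)$ is faithful as
soon as $T^0$ is injective.
\item If $E$ is topologically free and $\Orb^+(v)$ is dense for some
$v\in E^0_{\sg}$, then $\cO(E)$ is primitive.
\item $\cO(E)$ is prime exactly when $E$ is both topologically free and
topologically transitive.
\end{enumerate}
\end{proposition}

As in \cite{Ka3}, let $BV(E)$ be the set of breaking vertices, $[\Per(E)]$ the set
of classes of periodic points, and $\Ma(E)$ the set of maximal heads which are not
orbit closures of periodic points. The next theorem contains all that we need
about them.

\begin{theorem}[{\cite[Theorems 11.14, 12.1, Propositions 2.2, 3.16, 11.3]{Ka3}}]
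\label{Known2}
The prime ideals of $\cO(E)$ are listed without repetition as
\[
P_v\ \ (v\in BV(E)),\quad P_{X^0}\ \ (X^0\in\Ma(E)),\quad
P_{V,w}\ \ (V\in[\Per(E)],\ w\in\T).
\]
All $P_v$ and $P_{V,w}$ are primitive, and so is $P_{X^0}$ if
$X^0=\overline{\Orb^+(v)}$ for some $v\in E^0_{\sg}$.
Each $X^0\in\Ma(E)$ is a non-empty closed subset of $E^0$ containing $\Orb^+(v)$
for all $v\in X^0$. The graph $X=(X^0,d^{-1}(X^0),d,r)$ is topologically free,
$X^0_{\sg}\subset E^0_{\sg}$, and $\cO(E)/P_{X^0}\cong\cO(X)$.
\end{theorem}

The kernel of a factor representation of any $C^*$-algebra is prime, because the
image of an ideal is either zero or weakly dense.

\section{Ergodic measures and their orbits}\label{SecErg}

A \emph{Radon measure} on a Hausdorff space is a finite positive Borel measure
which is inner regular with respect to compact sets.
Restrictions to Borel sets, continuous images and norm convergent sums of Radon
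measures are Radon, and any union of open null sets is null.

We give the space $E^\infty$ of infinite paths $x=(x_1,x_2,\ldots)$ the product
topology. It need not be locally compact.
The maps $r(x)=r(x_1)$ and $\sigma(x)=(x_2,x_3,\ldots)$ are continuous.
A set $S\subset E^\infty$ is \emph{invariant} if $\sigma^{-1}(S)=S$. Put
\[
\Orb(x)=\bigcup_{n\in\N}\Orb^+\big(r(\sigma^n(x))\big),
\]
which is the set denoted by $\Orb(r(x),x)$ in \cite{Ka3}.
We have $\Orb(\sigma(x))=\Orb(x)$. Hence for open $V\subset E^0$, the set
\[
\Omega(V)=\{x\in E^\infty\mid \Orb(x)\cap V\neq\emptyset\}
=\bigcup_{n\in\N}(r\circ\sigma^n)^{-1}(H(V))
\]
is open and invariant.

\begin{definition}
An \emph{ergodic measure} of $E$ is a Radon probability measure $\mu$ on
$E^\infty$ for which every invariant Borel set has measure $0$ or $1$.
Its \emph{orbit closure} is
\[
\cOrb(\mu)=\{v\in E^0\mid \mu(\Omega(V))=1
\text{ for every open set } V\ni v\}.
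\]
\end{definition}

We do not ask that $\mu$ be invariant or quasi-invariant.
Every point mass $\delta_x$ is ergodic, and
$\cOrb(\delta_x)=\overline{\Orb(x)}$.
For a general $\mu$, the null set of paths whose orbits miss $V$ depends on $V$,
so there may be no single orbit which is dense in $\cOrb(\mu)$.

\begin{lemma}\label{Restrict}
Let $X^0\in\Ma(E)$. Then $X^0$ is the orbit closure of an ergodic measure of $E$
if and only if it is the orbit closure of an ergodic measure of $X$.
\end{lemma}

\begin{proof}
Put $W=E^0\setminus X^0$. Then $X^\infty=E^\infty\setminus\Omega(W)$ is closed
and invariant, and a path in $X^\infty$ has the same orbit in $X$ as in $E$.
So the ergodic measures of $X$ are the ergodic measures of $E$ carried by
$X^\infty$, with the same orbit closures.
Suppose that $\mu$ is an ergodic measure of $E$ with $\cOrb(\mu)=X^0$.
By ergodicity, $W$ is a union of open sets $V$ with $\mu(\Omega(V))=0$.
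Thus $\Omega(W)$ is a union of open null sets, and $\mu$ is carried by $X^\infty$.
\end{proof}

\section{Factor representations}\label{SecFac}

Let $\psi\colon\cO(E)\to B(\cH)$ be a representation and put
$N=\psi(\cO(E))''$. We call a spectral measure \emph{Radon} if the scalar
measures given by vectors are Radon.
Let $K=E^1\cup\{\infty\}$ be the one-point compactification, and regard
$E^\infty$ as a subspace of the compact space $K^\infty=K\times K\times\cdots$.
It is a Borel subset, since $E^n$ is locally closed in $K^n$ for each $n\geq1$.

\begin{lemma}\label{Spectral}
Suppose that $T^1(C_d(E^1))\cH$ spans a dense subspace of $\cH$.
Then there is a Radon spectral measure $P$ on $E^\infty$ with values in $N$ such
that
\begin{enumerate}
\item $\big(\int F(x_1,\ldots,x_n)\,dP(x)\big)T^n(\xi)=T^n(F\xi)$
for $n\geq1$, $F\in C_b(E^n)$ and $\xi\in C_d(E^n)$,
\item $T^0(f)=\int f\circ r\,dP$ for $f\in C_0(E^0)$,
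\item $P(S)$ is central in $N$ for every invariant Borel set $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, $T^n(C_d(E^n))\cH$ spans a dense subspace for each $n\geq1$.
So $\xi\otimes\zeta\mapsto T^n(\xi)\zeta$ identifies
$C_d(E^n)\otimes_{T^0}\cH$ with $\cH$, and we obtain a unital representation
$\varPi_n$ of $C_b(E^n)$ with $\varPi_n(F)T^n(\xi)=T^n(F\xi)$.
It commutes with $N'$, and hence has values in $N$.
It is non-degenerate on $C_0(E^n)$ because $C_c(E^n)$ is dense in $C_d(E^n)$.
Therefore it is given by integration against a Radon spectral measure $P_n$ on
$E^n$. For $F\in C_b(E^n)$, define $F',F''\in C_b(E^{n+1})$ by
$F'(e)=F(e_1,\ldots,e_n)$ and $F''(e)=F(e_2,\ldots,e_{n+1})$.
Testing on elementary tensors gives
\begin{equation}\label{EqPi}
\varPi_{n+1}(F')=\varPi_n(F),\qquad
\varPi_{n+1}(F'')T^1(\xi)=T^1(\xi)\varPi_n(F).
\end{equation}

By the first equation, the maps $C(K^n)\ni F\mapsto\varPi_n(F|_{E^n})$ define a
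representation $\varPi\colon C(K^\infty)\to N$.
Let $P$ be its Radon spectral measure.
By uniqueness in the Riesz theorem, the image of $P$ on $K^n$ is $P_n$.
Hence $P$ is carried by $E^\infty$ and satisfies (i).
Taking $n=1$ and $F=f\circ r$ in (i), we get (ii).

The shift $\sigma$ is also defined on $K^\infty$, and the second equation in
\eqref{EqPi} gives $\varPi(F\circ\sigma)T^1(\xi)=T^1(\xi)\varPi(F)$ for
$F\in C(K^\infty)$. Again by uniqueness,
$P(\sigma^{-1}(S))T^1(\xi)=T^1(\xi)P(S)$ for all Borel sets $S$.
If $S\subset E^\infty$ is invariant, then $P(S)$ commutes with every $T^1(\xi)$,
and by (ii) with every $T^0(f)$. This proves (iii).
\end{proof}

\begin{proposition}\label{Necessary}
If $\cO(E)$ has a faithful factor representation, then either
$E^0=\overline{\Orb^+(v)}$ for some $v\in E^0_{\sg}$, or $E^0=\cOrb(\mu)$ for some
ergodic measure $\mu$.
\end{proposition}

\begin{proof}
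Let $\psi$ be such a representation, and let $q\in N$ be the projection onto the
orthogonal complement of $T^1(C_d(E^1))\cH$.

Suppose that $q\neq0$. The projection $q$ commutes with every $T^0(f)$, and
$qT^n(\xi)=0$ for $n\geq1$. Hence $T^0(C_0(E^0))q$ is weakly dense in the factor
$qNq$, which must therefore be $\C q$.
So there is $v\in E^0$ with $T^0(f)q=f(v)q$ for all $f$.
For $f\in C_0(E^0_{\rg})$ we have $T^0(f)q=\varPhi(\pi(f\circ r))q=0$, and so $v$
is singular. Choose a unit vector $\zeta\in q\cH$.
The vectors $T^n(\xi)\zeta$ with $n\in\N$ span a non-zero invariant subspace.
If $f$ vanishes on $\Orb^+(v)$, then
\[
\|T^0(f)T^n(\xi)\zeta\|^2=\sum_{e\in E^n,\ d(e)=v}|f(r(e))\xi(e)|^2=0 .
\]
A factor acts faithfully on each non-zero closed invariant subspace, so
$T^0(f)=0$ and $f=0$. Thus $\Orb^+(v)$ is dense.

Suppose that $q=0$, and take $P$ from Lemma~\ref{Spectral}.
Then $P(S)$ is $0$ or $1$ for every invariant Borel set $S$.
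So $\mu(S)=\|P(S)\zeta\|^2$ is an ergodic measure for any unit vector $\zeta$.
For a non-empty open set $V\subset E^0$, faithfulness and
Lemma~\ref{Spectral}~(ii) give $P(r^{-1}(V))\neq0$.
Since $r^{-1}(V)\subset\Omega(V)$, we get $P(\Omega(V))=1$.
Hence $\cOrb(\mu)=E^0$.
\end{proof}

\section{Irreducible representations}\label{SecIrr}

A vertex may be the domain of uncountably many edges, so one finite measure on
$E^\infty$ need not carry a representation. We use the standard Hilbert space of
half-densities (see \cite{Ne}), which involves all measures at once.

For Radon measures $\nu\ll\nu'$ on $E^\infty$, embed $L^2(\nu)$ isometrically into
$L^2(\nu')$ by multiplication by $(d\nu/d\nu')^{1/2}$.
In this section $\cH$ is the union of these spaces. It is complete, since
countably many Radon measures are absolutely continuous with respect to a single
one. We write $\sqrt\nu$ for the vector $1\in L^2(\nu)$.
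A bounded Borel function $G$ acts on $\cH$ by a multiplication operator $M(G)$.
A vector lies in $L^2(\nu)$ exactly when it is annihilated by $M(1_S)$ for all
$\nu$-null Borel sets $S$. Two subspaces $L^2(\nu)$ and $L^2(\nu')$ are orthogonal
exactly when $\nu$ and $\nu'$ are mutually singular.

Define $p\colon E^\infty\to E^1$ by $p(x)=x_1$.
For a section $U$, the shift is a homeomorphism from $p^{-1}(U)$ onto the open set
$r^{-1}(d(U))\subset E^\infty$. Transporting measures and functions by its inverse
gives a partial isometry $S_U$ on $\cH$ with initial projection
$M(1_{r^{-1}(d(U))})$ and final projection $M(1_{p^{-1}(U)})$.

\begin{lemma}\label{Pair}
There is a representation $\psi$ of $\cO(E)$ on $\cH$ with $T^0(f)=M(f\circ r)$
and $T^1(\xi)=M(\xi\circ p)S_U$ for every section $U$ and $\xi\in C_c(U)$.
The algebra $N=\psi(\cO(E))''$ contains every $M(G)$.
\end{lemma}

\begin{proof}
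For sections $U,U'$ and $\xi\in C_c(U)$, $\eta\in C_c(U')$, the function
$\bar\xi\eta$ is supported in $U\cap U'$. Hence
\[
S_U^*M((\bar\xi\eta)\circ p)S_{U'}=M(\ip{\xi}{\eta}\circ r).
\]
By this equation and partitions of unity, $T^1$ extends to a well-defined linear
contraction on $C_c(E^1)$, and then on $C_d(E^1)$, with
$T^1(\xi)^*T^1(\eta)=T^0(\ip{\xi}{\eta})$.
For $F\in C_b(E^1)$ and bounded Borel $G$, we have
\begin{equation}\label{EqM}
M(F\circ p)T^1(\xi)=T^1(F\xi),\qquad
M(G\circ\sigma)T^1(\xi)=T^1(\xi)M(G).
\end{equation}
For $\xi,\eta\in C_c(U)$ we have $T^1(\xi)T^1(\eta)^*=M((\xi\bar\eta)\circ p)$,
so that $\varPhi(\pi(F))=M(F\circ p)$ for all $F\in C_0(E^1)$.
Taking $F=f\circ r$ here and in \eqref{EqM}, we see that $(T^0,T^1)$ is a
Cuntz-Krieger $E$-pair.

Since our measures are Radon, $F\mapsto M(F\circ p)$ is non-degenerate on
$C_0(E^1)$. Thus Lemma~\ref{Spectral} applies and gives a spectral measure $P$.
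By \eqref{EqM} and Lemma~\ref{Spectral}~(i), we have $M(G)=\int G\,dP$ whenever
$G(x)=F_1(x_1)\cdots F_n(x_n)$ with $F_k\in C(K)$.
These functions span a dense subspace of $C(K^\infty)$.
Hence the Radon spectral measures $S\mapsto M(1_S)$ and $P$ coincide.
\end{proof}

\begin{lemma}\label{Commutant}
Let $Q\in N'$ be a projection and $\nu$ a Radon measure on $E^\infty$.
\begin{enumerate}
\item There is a Borel set $S$ such that $Q=M(1_S)$ on $L^2(\nu)$.
\item If $L^2(\nu)\subset Q\cH$, then $L^2(\sigma_*\nu)\subset Q\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{Pair}, $Q$ commutes with every $M(G)$.
It therefore preserves $L^2(\nu)$, on which $L^\infty(\nu)$ is maximal abelian.

(ii) By inner regularity, $\nu$ is a countable sum of Radon measures $\nu_k$ such
that $\nu_k$ is carried by $p^{-1}(C_k)$ for a compact subset $C_k$ of a section
$U_k$. Choose $\xi_k\in C_c(U_k)$ equal to $1$ on $C_k$.
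Then $T^1(\xi_k)^*$ maps $L^2(\nu_k)$ onto $L^2(\sigma_*\nu_k)$.
So the latter spaces lie in $Q\cH$, and together they span a dense subspace of
$L^2(\sigma_*\nu)$.
\end{proof}

\begin{proposition}\label{Sufficient}
For an ergodic measure $\mu$, the restriction $\psi_\mu$ of $\psi$ to
$\cH_\mu=\overline{N\sqrt\mu}$ is irreducible.
If $\cOrb(\mu)=E^0$, then $\psi_\mu\circ t^0$ is injective.
\end{proposition}

\begin{proof}
Let $Q\in N'$ be a projection, and choose $S$ with $Q=M(1_S)$ on $L^2(\mu)$. Put
\[
\nu_1=\sum_{n\in\N}2^{-n}\sigma^n_*(\mu|_S),\qquad
\nu_0=\sum_{n\in\N}2^{-n}\sigma^n_*(\mu|_{E^\infty\setminus S}).
\]
Lemma~\ref{Commutant}~(ii) gives $L^2(\nu_1)\subset Q\cH$ and
$L^2(\nu_0)\subset(1-Q)\cH$.
So there is a $\nu_0$-null Borel set $Y$ which carries $\nu_1$. The Borel set
\[
\{x\in E^\infty\mid\sigma^n(x)\in Y\text{ for infinitely many }n\}
\]
is invariant and differs from $S$ by a $\mu$-null set.
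By ergodicity, $Q\sqrt\mu$ is $0$ or $\sqrt\mu$.
Thus $Q$ is $0$ or $1$ on $\cH_\mu$, which proves irreducibility.

We have $L^2(\mu)\subset\cH_\mu$ by Lemma~\ref{Pair}, and hence
$L^2(\sigma^n_*\mu)\subset\cH_\mu$ for all $n$ by Lemma~\ref{Commutant}~(ii).
By Proposition~\ref{Known1}~(i), $\ker(\psi_\mu\circ t^0)=C_0(W)$ with $H(W)=W$.
Every $f\in C_0(W)$ vanishes almost everywhere for the Radon measure
$(r\circ\sigma^n)_*\mu$, so $W$ is null for this measure.
Thus $\mu(\Omega(W))=0$, and $W$ does not meet $\cOrb(\mu)$.
\end{proof}

\section{Primitive ideals}\label{SecPrim}

We first characterize the primitivity of $\cO(E)$ itself.
This closes the gap between the sufficient condition and the necessary condition
in \cite[Proposition~13.1]{Ka3}.

\begin{theorem}\label{ThmPrim}
The following are equivalent for every topological graph $E$.
\begin{enumerate}
\item $\cO(E)$ is primitive.
\item $\cO(E)$ has a faithful factor representation.
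\item $E$ is topologically free, and either $E^0=\overline{\Orb^+(v)}$ for some
$v\in E^0_{\sg}$, or $E^0=\cOrb(\mu)$ for some ergodic measure $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
An irreducible representation is a factor representation, so (i) implies (ii).
If (ii) holds, then $\cO(E)$ is prime, and (iii) follows from
Proposition~\ref{Known1}~(iv) and Proposition~\ref{Necessary}.
If (iii) holds, then (i) follows from Proposition~\ref{Known1}~(iii) in the first
case, and from Proposition~\ref{Sufficient} and Proposition~\ref{Known1}~(ii) in
the second.
\end{proof}

\begin{theorem}\label{ThmList}
For every topological graph $E$, the primitive ideals of $\cO(E)$ are exactly
\begin{enumerate}
\item $P_v$ for $v\in BV(E)$,
\item $P_{X^0}$ for those $X^0\in\Ma(E)$ which equal $\overline{\Orb^+(v)}$ for
some $v\in E^0_{\sg}$ or $\cOrb(\mu)$ for some ergodic measure $\mu$ of $E$,
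\item $P_{V,w}$ for $V\in[\Per(E)]$ and $w\in\T$.
\end{enumerate}
The kernel of every factor representation of $\cO(E)$ is primitive.
\end{theorem}

\begin{proof}
The listed ideals are primitive by Theorem~\ref{Known2}, except possibly for
$P_{X^0}$ with $X^0=\cOrb(\mu)$. In that case $\cO(E)/P_{X^0}\cong\cO(X)$ is
primitive by Lemma~\ref{Restrict} and Theorem~\ref{ThmPrim}.

It remains to show that the kernel of a factor representation is in the list.
It is prime, so we may assume that it is $P_{X^0}$ with $X^0\in\Ma(E)$.
Then $\cO(X)$ has a faithful factor representation.
By Proposition~\ref{Necessary}, Lemma~\ref{Restrict} and the inclusion
$X^0_{\sg}\subset E^0_{\sg}$, the set $X^0$ is as in (ii).
\end{proof}

\section{Cyclic representations}\label{SecCyc}

A homeomorphism $\tau$ of a compact Hausdorff space $Y$ defines the topological
graph $E=(Y,Y,\id,\tau)$, and $\cO(E)\cong C(Y)\rtimes\Z$.
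This graph has no singular vertices. The map $r\colon E^\infty\to Y$ is a
homeomorphism which carries $\Omega(V)$ onto $\bigcup_{t\in\Z}\tau^t(V)$.

Let $I$ be the disjoint union of $\N$ and the set $\N^\N$ of all functions
$g\colon\N\to\N$. Let $Y$ consist of the subsets $y\subset I\times\Z$ such that
\[
(n,s)\in y\ \text{ and }\ (g,t)\in y\quad\Longrightarrow\quad |s-t|>g(n)
\]
for all $n\in\N$, $g\in\N^\N$ and $s,t\in\Z$.
This is a closed subspace of $\{0,1\}^{I\times\Z}$.
Let $\tau$ be the translation by $1$ in the second coordinate.

\begin{theorem}\label{ThmCyc}
The $C^*$-algebra $C(Y)\rtimes\Z$ is prime and has a faithful tracial state whose
GNS Hilbert space is separable. In particular, it has a faithful cyclic
representation. It is not primitive.
\end{theorem}

\begin{proof}
Subsets of elements of $Y$ belong to $Y$. So $Y$ has a basis of non-empty open
sets
\[
W(F,F')=\{y\in Y\mid F\subset y,\ y\cap F'=\emptyset\},
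\]
where $F,F'\subset I\times\Z$ are finite and disjoint, and $F\in Y$.
Each of them contains a non-empty finite set, which is not a periodic point of
$\tau$. For large $t$, the set $F_1\cup\tau^t(F_2)$ belongs to
$W(F_1,F_1')\cap\tau^t(W(F_2,F_2'))$.
Hence $E$ is topologically free and topologically transitive, and the algebra is
prime by Proposition~\ref{Known1}~(iv).

Next we find a countable dense set of periodic points.
Given $W(F,F')$, choose $m$ so that every $n\in\N$ occurring as a first coordinate
in $F$ is less than $m$, and the functions occurring in $F\cup F'$ have distinct
restrictions to $\{0,\ldots,m-1\}$.
Enlarge $F$ to $\widetilde F$ by adding, for each $(g,t)\in F$, all $(g',t)$ such
that $g'$ agrees with $g$ on $\{0,\ldots,m-1\}$. Then $\widetilde F\in W(F,F')$.
The second coordinates in $\widetilde F$ are bounded, and so are the numbers
$g'(n)$ for $g'$ and $n$ occurring in $\widetilde F$.
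Hence for large $l$ the periodic point $\bigcup_{k\in\Z}\tau^{kl}(\widetilde F)$
lies in $W(F,F')$. Such a point is specified by finitely many integers, so there
are only countably many of them.

Consequently $Y$ has an atomic invariant probability measure $\nu$ with full
support. Composing $\nu$ with the canonical faithful conditional expectation onto
$C(Y)$ gives a faithful tracial state. Its GNS space is the separable space
$L^2(\nu)\otimes\ell^2(\Z)$.

Suppose that the algebra is primitive.
For $i\in I$, the open set $V_i=\{y\in Y\mid(i,0)\in y\}$ is non-empty.
By Theorem~\ref{ThmPrim}, there is a probability measure $\mu$ on $Y$ giving full
measure to $\bigcup_{t\in\Z}\tau^t(V_i)$ for every $i$.
Choose $k_i\in\N$ so that $W_i=\bigcup_{|t|\leq k_i}\tau^t(V_i)$ has measure
greater than $1/2$. Define $g\in\N^\N$ by $g(n)=k_n+n$, and take $n=k_g$.
Then $k_n+k_g=g(n)$, so $W_n\cap W_g=\emptyset$ by the definition of $Y$.
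This is impossible.
\end{proof}

\section{Dense subalgebras of factors}\label{SecDense}

We now show that the last assertion of Theorem~\ref{ThmList} fails for general
$C^*$-algebras. Let $M$ be a factor acting on a separable Hilbert space, and let
$B\subset M$ be a separable weakly dense $C^*$-subalgebra containing $1$.
We will adjoin elements of $M$ to $B$ so that each factor representation not
coming from $M$ annihilates one of them.
To control the representations of the larger algebra, we arrange that the new
elements form central sequences in it. This is related to the familiar fact that
averages of widely separated observables nearly commute (cf.\ \cite{LR}).

Fix a sequence $(b_n)_{n\geq1}$ of positive contractions in $B$, every tail of
which is norm dense in the set of positive contractions of $B$.

\begin{definition}
A sequence of integers $0=n_0<n_1<n_2<\cdots$ is \emph{sparse} if
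\[
\|[b_{n_i},b_m]\|\leq4^{-n_{i-1}}\qquad(i\geq1,\ 1\leq m\leq n_{i-1}).
\]
For such a sequence, put $a_i=b_{n_i}^2/i$, and $h_F=\sum_{i\in F}a_i$ for finite
sets $F$ of positive integers. For $k\geq1$, put
\[
e_k=\lim_{L\to\infty}(1+h_{[k,L]})^{-1}\in M .
\]
Let $A\subset M$ be the $C^*$-algebra generated by $B$ and the elements $e_k$ of
all sparse sequences.
\end{definition}

Since inversion reverses order, the limit above is the strong limit of a
decreasing sequence, and $0\leq e_1\leq e_2\leq\cdots\leq1$.

\begin{lemma}\label{Square}
If $F_1,\ldots,F_n$ are disjoint subsets of a finite set $F$, then
$\sum_jh_{F_j}^2\leq(1+h_F)^2$. Moreover, for $l<k$ and $s=h_{[l,k-1]}$ we have
\begin{equation}\label{EqRes}
\|se_l\|\leq1,\qquad (1-e_ls)e_k=e_l .
\end{equation}
\end{lemma}

\begin{proof}
For positive contractions $b,c$, the identity $b^2c^2=bc^2b+b[b,c^2]$ gives
$b^2c^2+c^2b^2\geq-4\|[b,c]\|$. Since $n_{i-1}\geq i-1$, we obtain
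\[
a_ia_{i'}+a_{i'}a_i\geq-2\cdot4^{-(i-1)}\qquad(1\leq i'<i).
\]
The difference $h_F^2-\sum_jh_{F_j}^2$ is a sum of some squares $a_i^2$ and some
of these terms, each occurring at most once. It is therefore at least
$-2\sum_{i\geq2}(i-1)4^{-(i-1)}=-8/9$.
Hence $\sum_jh_{F_j}^2\leq1+h_F^2\leq(1+h_F)^2$.

In particular $\|s(1+h_{[l,L]})^{-1}\|\leq1$ for $L\geq k$.
Letting $L\to\infty$ here and in the resolvent identity for $1+h_{[l,L]}$ and
$1+h_{[k,L]}$, we get \eqref{EqRes}.
\end{proof}

The next proposition is the main point. No relation between different sparse
sequences is needed for it.

\begin{proposition}\label{Central}
For every sparse sequence and every $x\in A$, we have
$\lim_{k\to\infty}\|[e_k,x]\|=0$.
\end{proposition}

\begin{proof}
It is enough to treat generators. If $n_{k-1}\geq m$, then
\[
\|[e_k,b_m]\|\leq\sum_{i\geq k}\|[a_i,b_m]\|\leq2\sum_{i\geq k}4^{-n_{i-1}},
\]
because $\|[(1+h)^{-1},b]\|\leq\|[h,b]\|$ for $h\geq0$.
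This settles the case $x\in B$.

Now let $x=e'_l$, where primes refer to a second sparse sequence $(m_j)$.
We say that a pair $(i,j)$ of positive integers is of the first kind if
$m_{j-1}<n_i\leq m_j$, of the second kind if $n_{i-1}<m_j<n_i$, and of the third
kind otherwise. A pair of the third kind satisfies $n_i\leq m_{j-1}$ or
$m_j\leq n_{i-1}$. So the sum of $\|[a_i,a'_j]\|$ over all such pairs is at most
\[
4\sum_jm_{j-1}4^{-m_{j-1}}+4\sum_in_{i-1}4^{-n_{i-1}}<\infty .
\]
Let $\gamma_k$ be the sum of $\|[a_i,a'_j]\|$ over the pairs of the third kind
with $i\geq k$, and put
\[
\e_k=\Big(\sum_{i\geq k}i^{-2}+\sum_{j:\ m_j\geq k}j^{-2}\Big)^{1/2}.
\]
Both $\gamma_k$ and $\e_k$ tend to $0$.
Fix $k$ with $\e_k\leq1/2$, and $L\geq k,l$. Put
\[
D=1+h_{[k,L]},\qquad D'=1+h'_{[l,L]}.
\]
From now on, $i$ runs over $[k,L]$ and $j$ over $[l,L]$.

Let $F_j$ be the set of $i$ for which $(i,j)$ is of the first kind, and $F'_i$ the
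set of $j$ for which $(i,j)$ is of the second kind.
The sets $F_j$ are mutually disjoint, and so are the sets $F'_i$.
Also $F_j=\emptyset$ unless $m_j\geq k$. Define
\[
u=\sum_ja'_jh_{F_j}D^{-1},\qquad w=\sum_ia_ih'_{F'_i}D'^{-1}.
\]
Lemma~\ref{Square} and the inequality
$\|\sum x_jy_j\|^2\leq\|\sum x_jx_j^*\|\,\|\sum y_j^*y_j\|$ give
$\|u\|,\|w\|\leq\e_k$.
Sorting the terms of $[D,D']=\sum_{i,j}[a_i,a'_j]$ by their kinds, we get
\[
[D,D']=(Du^*-uD)+(wD'-D'w^*)+c,\qquad\|c\|\leq\gamma_k .
\]
Therefore the element $Z=(D-w)(D'-u^*)$ satisfies
\[
Z-Z^*=c+wu^*-uw^*,\qquad \|Z-Z^*\|\leq\gamma_k+2\e_k^2 .
\]
Since $D\geq1$ and $\|w\|\leq\e_k\leq1/2$, the element $D-w$ has an inverse of
norm at most $2$, which is within $2\e_k$ of $D^{-1}$.
The same holds for $D'-u^*$ and $D'^{-1}$.
Thus $\|Z^{-1}\|\leq4$ and $\|Z^{-1}-D'^{-1}D^{-1}\|\leq6\e_k$. It follows that
\begin{align*}
\|[D^{-1},D'^{-1}]\|&\leq12\e_k+\|Z^{-1}-(Z^*)^{-1}\|\\
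&\leq12\e_k+16(\gamma_k+2\e_k^2).
\end{align*}
This bound does not depend on $L$.
Letting $L\to\infty$, we get the same bound for $\|[e_k,e'_l]\|$.
\end{proof}

\begin{proposition}\label{Formula}
Let $\psi$ be a representation of $A$. For each sparse sequence, the strong limit
$z=\lim_k\psi(e_k)$ is central in $\psi(A)''$, and
\begin{equation}\label{EqFormula}
\psi(e_l)=\lim_{k\to\infty}z\big(1+z\psi(h_{[l,k-1]})\big)^{-1}
\end{equation}
strongly for every $l$. In particular, $\psi(A)''$ is generated by its center and
$\psi(B)$.
\end{proposition}

\begin{proof}
The increasing limit $z$ is central by Proposition~\ref{Central}.
We omit $\psi$ from the notation and write $s_k=h_{[l,k-1]}$.
By \eqref{EqRes}, we have $(1-e_ls_k)(e_k-z)=e_l(1+zs_k)-z$. Hence
\[
e_l-z(1+zs_k)^{-1}=(1-e_ls_k)(e_k-z)(1+zs_k)^{-1}.
\]
The first factor on the right has norm at most $2$ by \eqref{EqRes}.
The second is bounded and tends strongly to $0$.
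The third is a decreasing sequence of positive contractions, and so converges
strongly. Thus the product tends strongly to $0$.
\end{proof}

The following lemma is the usual convexity argument for producing central
sequences (cf.\ \cite{AP}).

\begin{lemma}\label{Separate}
Let $\omega$ be a normal state of $M$, and let $\psi$ be a factor representation
of $B$ which is not quasi-equivalent to the inclusion $B\subset M$.
Then there is a sparse sequence such that $\omega(b_{n_i})\leq2^{-i}$ for all
$i\geq 1$ and $\psi(b_{n_i})\to1$ strongly.
\end{lemma}

\begin{proof}
Let $\phi$ be the state of $B$ given by a unit vector $\zeta$ in the space of
$\psi$. The two factor representations are disjoint, so there is a central
projection $q\in B^{**}$ with $\phi(q)=1$ and $(\omega|_B)(q)=0$.
By Kaplansky's density theorem, a net $(x_\lambda)$ of positive contractions in
$B$ converges to $q$ in the weak$^*$ topology. For each $n$, the net
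\[
\big(\omega(x_\lambda),\ 1-\phi(x_\lambda),\ [x_\lambda,b_1],\ldots,
[x_\lambda,b_n]\big)
\]
tends weakly to $0$ in the Banach space $\C^2\oplus B^n$.
So suitable convex combinations have arbitrarily small norm.
Since every tail of $(b_n)$ is dense, we can choose recursively a sparse sequence
with $\omega(b_{n_i})\leq2^{-i}$ and $1-\phi(b_{n_i})\leq2^{-i}$.

The vectors $\eta$ with $\psi(b_{n_i})\eta\to\eta$ form a closed subspace
containing $\zeta$. It is invariant under $\psi(B)'$.
It is also invariant under $\psi(B)$, because $\|[b_{n_i},b]\|\to0$ for $b\in B$.
As $\psi(B)''$ is a factor, this subspace is the whole space.
\end{proof}

\begin{theorem}\label{ThmDense}
Let $M$ be a factor with separable predual, and $B\subset M$ a separable weakly
dense unital $C^*$-subalgebra. There is a $C^*$-algebra $A$ with
$B\subset A\subset M$ such that every faithful factor representation $\psi$ of $A$
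extends to an isomorphism from $M$ onto $\psi(A)''$.
If $B$ is nuclear, then so is $A$.
\end{theorem}

\begin{proof}
Let $A$ be as above and $\psi$ a faithful factor representation of $A$.
By Proposition~\ref{Formula}, we have $\psi(A)''=\psi(B)''$.
So $\psi|_B$ is a factor representation.

Suppose that it is not quasi-equivalent to the inclusion $B\subset M$.
Choose a normal state $\omega$ of $M$, and take the sparse sequence given by
Lemma~\ref{Separate}. We have $\omega(h_{[1,L]})\leq1$ for all $L$.
Jensen's inequality and the normality of $\omega$ give $\omega(e_1)\geq1/2$, and
so $e_1\neq0$. On the other hand, put $c_L=\sum_{i=1}^L1/i$.
Since $c_L\to\infty$ and $\psi(b_{n_i})^2\to1$ strongly, the weighted averages
$\psi(h_{[1,L]})/c_L$ tend strongly to $1$. By \eqref{EqRes},
\[
\big\|c_L^{-1}\psi(h_{[1,L]})\psi(e_1)\big\|\leq c_L^{-1}.
\]
Hence $\psi(e_1)=0$, which contradicts faithfulness.

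There is therefore an isomorphism $\theta\colon M\to\psi(A)''$ extending
$\psi|_B$. For each sparse sequence, the element $z$ in
Proposition~\ref{Formula} is the scalar $\sup_k\|\psi(e_k)\|=\sup_k\|e_k\|$.
So it is the same for $\psi$ as for the inclusion $A\subset M$.
Applying \eqref{EqFormula} to both representations and using the normality of
$\theta$, we get $\theta(e_l)=\psi(e_l)$. Thus $\theta$ extends $\psi$.

Finally, let $B$ be nuclear, and let $C$ be the center of $A^{**}$.
By Proposition~\ref{Formula} for the universal representation, $A^{**}$ is
generated by an image of the nuclear $C^*$-algebra $B\otimes C$.
Hence $A^{**}$ is injective, and $A$ is nuclear by \cite{CE}.
\end{proof}

\begin{corollary}\label{CorDense}
A factor with separable predual is of type~{\rm I} if and only if all its weakly
dense $C^*$-subalgebras are primitive.
The hyperfinite $\mathrm{II}_1$ factor has a weakly dense unital nuclear
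$C^*$-subalgebra which is not primitive.
\end{corollary}

\begin{proof}
A weakly dense subalgebra of $B(\cH)$ acts irreducibly on $\cH$.
Conversely, if the algebra $A$ in Theorem~\ref{ThmDense} has a faithful
irreducible representation, then $M$ is of type~I.
For the last statement, let $B$ be the CAR algebra.
\end{proof}

The algebra $A$ has cardinality $2^{\aleph_0}$.
We close by noting that no example of smaller density on a separable Hilbert space
can be obtained in ZFC. Indeed, under Martin's axiom the hypothesis of the
following proposition holds for every infinite $\kappa<2^{\aleph_0}$.
Its proof is the classical direct integral argument.

\begin{proposition}
Let $\kappa$ be an infinite cardinal such that $[0,1]$ is not a union of $\kappa$
Lebesgue null sets. If a $C^*$-algebra $A$ has a dense subset of cardinality at
most $\kappa$ and a faithful factor representation on a separable Hilbert space,
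then $A$ is primitive.
\end{proposition}

\begin{proof}
Identify $A$ with its image. Choose a dense $*$-subalgebra $A_0$ over $\Q+i\Q$ of
cardinality at most $\kappa$, containing a countable $*$-subalgebra $A_1$ which is
weakly dense in $A''$. Disintegrate the Hilbert space over a standard probability
space with respect to a maximal abelian subalgebra of $A'$, and choose an operator
field $a(y)$ for each $a\in A_0$.
The algebra $A_1$ acts irreducibly on almost every fiber \cite[8.5]{Di2}.
Cutting a factor by a non-zero projection in its commutant is isometric, so
$\|a(y)\|=\|a\|$ almost everywhere for each $a\in A_0$.
Each instance of the rules for sums, scalar multiples, products and adjoints also
holds almost everywhere. Altogether there are at most $\kappa$ exceptional null
sets, so some $y$ avoids them all.
The map $a\mapsto a(y)$ extends to a faithful irreducible representation of $A$.
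\end{proof}

\end{document}
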